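\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Multiple fibers of Fano fibrations]{Fano fibrations
whose multiple fibers cannot be removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Every del Pezzo fibration over a curve has a terminal model with
reduced fibers. We show that the corresponding statement for Fano
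fibrations is false in every relative dimension $\geq 3$. In relative
dimension $\geq 4$, multiple fibers can persist on all Fano models
with klt singularities, and any integer can be forced to divide their
multiplicity. We also determine which divisors occur as the special
fiber of a klt Fano model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In this paper, we answer in the negative the higher-dimensional form
of Corti's problem on standard models of Fano fibrations.

Let $X_\eta$ be a smooth Fano variety over the function field of a
smooth curve $B$. A {\em standard model} of $X_\eta$ is a projective
model $Y\to B$ with terminal singularities and reduced irreducible
fibers, on which a prescribed multiple of $-K_Y$ is a relatively
ample Cartier divisor. No base change is allowed. Corti
\cite{corti96} introduced this notion for del Pezzo surfaces and
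proved existence in degree $\geq 2$. Koll\'ar \cite{kollar97} gave an
approach by stability, which is defined for hypersurfaces of any
dimension. Abban, Fedorchuk, and Krylov \cite{afk} extended it and
proved Corti's conjecture in degree one. Thus the multiple fibers of
del Pezzo fibrations, which have multiplicity at most six on a
terminal model by \cite{mp}, can always be removed.

In higher dimensions, the multiplicities on terminal Fano fibrations
are bounded in terms of the dimension by Birkar \cite{birkar}, and
they can be removed after a base change by Li and Xu \cite{lx}. There
is always a section by \cite{ghs}, so every fiber of a smooth model
has a component of multiplicity one. Nevertheless, the theorem of
Corti and Abban--Fedorchuk--Krylov does not extend to any higher
dimension. This is so even if we give up the irreducibility of the
fibers and all conditions on $-K_Y$.

\begin{thm}[Non-existence of standard models]\label{A}
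For every $n\geq 3$, there is an $n$-dimensional smooth Fano variety
$X_\eta$ of Picard number one over $\mathbb C(\PP^1)$ with the
following property. If $Y$ is a projective variety with terminal
singularities and $Y\to\PP^1$ is a morphism whose generic fiber is
birational to $X_\eta$, then $Y\to \PP^1$ has a non-reduced fiber.
\end{thm}

Theorem \ref{A} follows from the case $m=2$ of the next theorem.

\begin{thm}[Unique Mori fiber spaces with multiple fibers]\label{B}
Let $m\geq 2$ and $n$ be integers such that $m$ divides $2n$ and
$n+1\geq 2m$. Then there is a terminal Mori fiber space
$f:X\to\PP^1$ with the following properties.
\begin{itemize}
\item[(a)] Exactly $2m$ fibers of $f$ have multiplicity $m$. The other
fibers are $n$-dimensional smooth Fano varieties of Picard number one.
\item[(b)] Every birational map from $X$ to the total space of a
terminal Mori fiber space is an isomorphism of fiber spaces.
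\end{itemize}
\end{thm}

When $n$ is a little larger, worse singularities do not help.

\begin{thm}[Multiplicities on klt and lc models]\label{C}
In Theorem {\em\ref{B}}, assume that $n+1\geq 3m$. Then $X$ can be
chosen so that the following holds at each of the $2m$ points $P$
under the multiple fibers. Let $g:Y\to \PP^1$ be projective and
birational to $X$ over $\PP^1$, and let $\Delta$ be an effective
$\QQ$-divisor with $K_Y+\Delta\sim_{\QQ,\PP^1}0$.
\begin{itemize}
\item[(a)] If $(Y,\Delta)$ is klt, then every coefficient of $g^*P$ is
divisible by $m$.
\item[(b)] If $n+1\geq 4m$, then the same holds when $(Y,\Delta)$ is lc.
\end{itemize}
Conversely, every positive multiple of $m$ is the multiplicity of the
fiber over $P$ of some klt Mori fiber space over $\PP^1$ with the same
generic fiber as $X$.
\end{thm}

In relative dimension four we have an explicit example.

\begin{thm}\label{D}
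Let $X_\eta$ be the smooth Fano fourfold
$$
z^2=y^5+tu_1^{10}+t^3u_2^{10}+t^7u_3^{10}+t^9u_4^{10}
$$
in $\PP(1,1,1,1,2,5)$ over $\mathbb C(t)$. Let $Y\to B$ be a model of
$X_\eta$ over a neighborhood $B$ of $t=0$, and assume that there is an
lc pair $(Y,\Delta)$ with $K_Y+\Delta\sim_{\QQ,B}0$. Then no component
of the fiber over $t=0$ has multiplicity prime to $10$.
\end{thm}

\begin{cor}\label{E}
For every $n\geq 4$, there is an $n$-dimensional smooth Fano variety
over $\mathbb C(t)$ such that no klt model with relatively nef
anticanonical divisor has a component of multiplicity one over $t=0$.
\end{cor}

\begin{rem}
We do not know whether Corollary \ref{E} holds for $n=3$. The
threefolds of Theorem \ref{A} do have klt Fano models with reduced
fibers. See Remark \ref{threefold}.
\end{rem}

\begin{rem}
Our examples are cyclic quotients of products. Quotients of this kind
give the examples of multiple fibers in \cite{mp}; our point is that
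the multiplicity survives all birational modifications. For this we
use Pukhlikov's methods. He studied log canonical thresholds of double
spaces in \cite{puk05} (see also \cite{cpw}), and he deduced the
rigidity of fibrations from such thresholds in \cite{puk15}. That
deduction uses that the reduced fiber is Cartier. Theorem \ref{key}
provides the additional term which is needed at a multiple fiber.
\end{rem}

Section \ref{sec2} contains the construction and the main estimate,
and Section \ref{sec3} contains the proofs of the above results.
In Section \ref{sec4}, we show for an arbitrary klt Fano variety that a
divisor is the special fiber of a klt Fano model if and only if it has
log discrepancy less than one for some complement (Theorem \ref{crit}).
This is needed for the last assertion of Theorem \ref{C}.

\begin{notation}
We write $A(E,X,\Delta)=a(E,X,\Delta)+1$ for the log discrepancy of a
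prime divisor $E$ over $X$.

Let $B$ be a smooth curve and let $X_\eta$ be a geometrically integral
normal projective variety over $\mathbb C(B)$. A {\em model} of
$X_\eta$ is a normal variety, projective over $B$, whose generic fiber
is identified with $X_\eta$. A {\em divisor over} $P\in B$ is a prime
divisor $E$ over a model whose center lies in the fiber over $P$. Its
{\em multiplicity} is $m(E)=\ord_E(t)$, where $t$ is a local parameter
at $P$.

A {\em terminal} (resp.~{\em klt}) {\em Mori fiber space} is a
contraction $g:Y\to S$ of normal projective varieties such that $Y$ is
$\QQ$-factorial and terminal (resp.~klt), $\dim S<\dim Y$,
$\rho(Y/S)=1$, and $-K_Y$ is $g$-ample.

By {\em inversion of adjunction} we mean the following case of
\cite[Theorem 5.50]{km}. Let $T$ be a smooth divisor on a smooth
variety $Z$ and let $D$ be an effective $\QQ$-divisor whose support
does not contain $T$. If $(T,D|_T)$ is lc at a point, then so is
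$(Z,T+D)$.
\end{notation}

The ground field is $\mathbb C$. For the minimal model program, our
references are \cite{km} and \cite{bchm}.

\section{A discrepancy estimate}\label{sec2}

In this section, we construct $X$ and estimate the log discrepancies
of the divisors over a multiple fiber.

\begin{say}[Construction]\label{constr}
Let $m$ and $n$ be as in Theorem \ref{B}. Then $n\geq 3$. We put
$$
q=\lfloor (n+1)/m\rfloor\geq 2.
$$
Let $G=\mu_m$ act diagonally on the coordinates $x_0,\dots,x_n$ of
$\PP^n$ in such a way that each character of $G$ occurs at least $q$
times. By an {\em eigenspace} of a subgroup $\mu_e\subset G$, we mean
the corresponding linear subspace $\Lambda\subset\PP^n$. It satisfies
\begin{equation}\label{codim}
\dim\Lambda\geq 1\quad\text{and}\quad\codim\Lambda\geq q(e-1).
\end{equation}
For $e=1$, we have $\Lambda=\PP^n$.

Let $\Phi$ be a general $G$-invariant form of degree $2n$ and put
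$\Gamma=\{\Phi=0\}$. Since every $x_i^{2n}$ is invariant, Bertini's
theorem shows that $\Gamma\cap\Lambda$ is a smooth hypersurface of
$\Lambda$ for every eigenspace $\Lambda$. Let
$$
\pi:V=\{y^2=\Phi\}\to\PP^n
$$
be the double cover, and let $H$ be the pullback of a hyperplane. Then
$V$ is smooth, $-K_V\sim H$, and $\Pic V=\mathbb ZH$ by the Lefschetz
theorem. We let $G$ act trivially on $y$. The resulting action on $V$
is faithful.

Let $C\to B=\PP^1$ be the cyclic cover
$s^m=\prod_{i=1}^{2m}(t-t_i)$, where the $t_i$ are distinct. It is
totally ramified over each $t_i$ and \'etale elsewhere. Hence
$\deg K_C=2m(m-2)\geq 0$. We let $\zeta\in G$ act by
$s\mapsto\zeta s$ and put
$$
\theta:V\times C\to X=(V\times C)/G,\qquad f:X\to B.
$$
The quotient map $\theta$ is \'etale in codimension one. So the fiber
of $f$ over $t_i$ is irreducible of multiplicity $m$. All the other
fibers are isomorphic to $V$. Moreover, $X$ is $\QQ$-factorial,
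$\rho(X)=2$, and $-K_X$ is $f$-ample.

By \eqref{codim}, an element of order $e\geq 2$ has at least
$2(e-1)+1$ non-trivial eigenvalues on the tangent space at any of its
fixed points in $V\times C$. Its age is thus at least $(2e-1)/e>1$. By
the Reid--Tai criterion \cite[Theorem 3.21]{kollar13}, $X$ is terminal.
Therefore $f:X\to B$ is a terminal Mori fiber space which satisfies
Theorem \ref{B} (a).
\end{say}

All the results on $X$ rest on the following estimate.

\begin{thm}[Discrepancy estimate]\label{key}
Let $P\in B$ be any point and let $F$ be the reduced fiber of $f$ over
$P$. Let $D$ be an effective $\QQ$-divisor on $X$ such that
$F\not\subset\Supp D$ and $D\equiv -K_X$ on a general fiber. Let $E$
be a divisor over $P$, and let $e$ be the denominator of the positive
rational number $\ord_EF$. Then $A(E,X,F+D)\geq 0$. If $e\geq 2$, then
$$
A(E,X,F+D)\geq\frac{q(e-1)-1}{e}.
$$
\end{thm}

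If $f^*P=mF$, then $\ord_EF=m(E)/m$. In this case, $e\geq 2$ if and
only if $m$ does not divide $m(E)$. We prepare three lemmas.

\begin{lem}\label{second}
The second fundamental form of $\Gamma\subset\PP^n$ is non-zero at
every point of $\Gamma$.
\end{lem}

\begin{proof}
Let $b\in\PP^n$ be a point with stabilizer $G'\subset G$. Let
$\Lambda$ be the eigenspace of $G'$ containing $b$, and put
$\lambda=\dim\Lambda$. There are finitely many possibilities for
$(G',\Lambda)$. So it is enough to see that the following condition on
$\Phi$ has codimension $>\lambda$: the point $b$ is a smooth point of
$\Gamma$ at which the second fundamental form vanishes.

We may assume $x_0(b)\neq 0$. Dividing by $x_0^{2n}$, we identify the
invariant forms with the invariant polynomials of degree $\leq 2n$ on
the chart $x_0\neq 0$. The orbit of $b$ has at most $m$ points, and
$2n\geq 3m-1$. Hence polynomials of degree $\leq 2n$ realize arbitrary
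$2$-jets along this orbit. By averaging over $G$, the invariant ones
surject onto the $G'$-invariant $2$-jets at $b$.

Write $T_b\PP^n=T_b\Lambda\oplus N$ as a representation of $G'$. An
invariant $2$-jet is a sum $c+\ell+Q_1+Q_2$, where $c$ is a constant,
$\ell$ and $Q_1$ are a linear and a quadratic form on $T_b\Lambda$,
and $Q_2$ is an invariant quadratic form on $N$. Our condition says
that $c=0$, $\ell\neq 0$, $\ell$ divides $Q_1$, and $Q_2=0$. Its
codimension is
$$
1+\frac{\lambda(\lambda-1)}{2}+\delta,\qquad
\delta=\dim(\operatorname{Sym}^2N^*)^{G'}.
$$
If $G'$ is trivial, then $\lambda=n\geq 3$. Otherwise $N$ contains
every non-trivial character of $G'$, so that $\delta\geq 1$. In both
cases the codimension exceeds $\lambda$.
\end{proof}

The next lemma is a two-dimensional version of the computations on
double spaces in \cite{puk05} and \cite{cpw}.

\begin{lem}\label{surface}
Let $S\to\PP^2$ be a double cover branched along a smooth curve
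$\Gamma_S$ of degree $2n$, and let $H_S$ be the pullback of a line.
Let $x\in S$ be a point whose image $b$ is not a flex of $\Gamma_S$.
Then $(S,D)$ is lc at $x$ for every effective $\QQ$-divisor
$D\equiv H_S$.
\end{lem}

\begin{proof}
Suppose that $A(E,S,D)<0$ for some $E$ whose center contains $x$. Then
$\mult_xD>1$. Let $R\in|H_S|$ be such that $(S,R)$ is lc at $x$, and
let $\tau$ be the largest number with $D\geq \tau R$. Since $D\neq R$,
we have $\tau<1$. The divisor $(D-\tau R)/(1-\tau)$ again has negative
log discrepancy at $E$. Therefore, once $R$ is chosen, we may assume
that $\Supp D$ omits a component of $R$.

First let $b\in\Gamma_S$. We take for $R$ the pullback of the tangent
line at $b$. It has a node at $x$. If $R$ is irreducible, then
$2=D\cdot R\geq 2\mult_xD$. Otherwise both components of $R$ pass
through $x$, and the omitted one, say $R_1$, gives
$1=D\cdot R_1\geq\mult_xD$. Both inequalities are impossible.

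Next let $b\notin\Gamma_S$. Let $S'\to S$ be the blow-up of $x$, with
exceptional curve $Z$. We mark strict transforms with a prime. Choose
a point $x'\in Z$ on the center of $E$. Since the cover is \'etale at
$x$, there is a line whose pullback $R$ is smooth at $x$ and has
tangent direction $x'$. We make the above reduction for this $R$. Let
$R_1$ be the component of $R$ through $x$. Write $D=cR_1+\Omega$ with
$R_1\not\subset\Supp\Omega$, and put $a=\mult_xD>1$. Then
$(S',cR_1'+\Omega'+(a-1)Z)$ is not lc at $x'$. We have
$$
d:=(\Omega'+(a-1)Z)\cdot R_1'=D\cdot R_1-cR_1^2+c-1.
$$
If $c=0$, then $d\leq 1$. If $c>0$, then $R=R_1+R_2$ with
$R_2\not\subset\Supp D$. In this case $D\cdot R_i=R\cdot R_i=1$ and
$R_1\cdot R_2\geq 1$, so that
$$
c\leq cR_1\cdot R_2=d\quad\text{and}\quad
cR_1\cdot R_2\leq D\cdot R_2=1.
$$
Thus we always have $c\leq 1$ and $d\leq 1$. By inversion of
adjunction, $(S',R_1'+\Omega'+(a-1)Z)$ is lc at $x'$. This is a
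contradiction.
\end{proof}

\begin{lem}\label{hyper}
Let $\Lambda$ be an eigenspace of a subgroup of $G$, and put
$k=\codim\Lambda$. Let $x\in V$ be a point with $\pi(x)\in\Lambda$,
and let $D_0\equiv H$ be an effective $\QQ$-divisor on $V$. Then there
are pullbacks $H_1,\dots,H_{n-2}$ of hyperplanes, at least $k-1$ of
which contain $\Lambda$, such that $(V,D_0+\sum H_i)$ is lc at $x$.
\end{lem}

\begin{proof}
Put $b=\pi(x)$. Let $L\subset\Lambda$ be a general line through $b$.
Since $\Gamma\cap\Lambda$ is a smooth hypersurface of $\Lambda$, the
set $L\cap\Gamma$ is finite, and $L$ is transversal to $\Gamma$ at $b$
if $b\in\Gamma$. Let $\Pi$ be the plane spanned by $L$ and a general
point $w\in\PP^n$.

The curve $\Gamma\cap\Pi$ is smooth outside $L$ by generic smoothness
of the projection from $L$. It is smooth at each point of
$L\cap\Gamma$, because $w$ does not lie on the tangent hyperplane
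there. If $b\in\Gamma$, then the tangent line of $\Gamma\cap\Pi$ at
$b$ is a general tangent line of $\Gamma$ at $b$. So $b$ is not a flex
by Lemma \ref{second}. Finally, $S=\pi^{-1}(\Pi)$ is not contained in
$\Supp D_0$, since $w$ is general. By Lemma \ref{surface},
$(S,D_0|_S)$ is lc at $x$.

If $k\geq 1$, then the span of $\Lambda$ and $w$ has codimension $k-1$
and contains $\Pi$. Hence we can cut out $\Pi$ by $n-2$ hyperplanes,
at least $k-1$ of which contain $\Lambda$. Their pullbacks meet
transversally along the smooth surface $S$. We conclude by applying
inversion of adjunction $n-2$ times.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{key}}]
Let $E'$ be a divisor over $V\times C$ which lies over $E$, with
ramification index $r$. The valuation $\nu=\frac1r\ord_{E'}$ extends
$\ord_E$. Its center lies in $V_Q=V\times\{Q\}$ for some $Q\in C$ over
$P$. Since $\theta$ is \'etale in codimension one, $\theta^*F=V_Q$
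near $V_Q$. The ramification formula (see the proof of
\cite[Proposition 5.20]{km}) gives
$$
A(E,X,F+D)=\frac1rA(E',V\times C,V_Q+\theta^*D).
$$
The divisor $D_0=\theta^*D|_{V_Q}$ is effective and $D_0\equiv H$. Let
$(x,Q)$ be a closed point of the center of $\nu$, and let $H_i$ be
effective divisors on $V$ such that $(V,D_0+\sum H_i)$ is lc at $x$.
By inversion of adjunction,
$(V\times C,V_Q+\theta^*D+\sum H_i\times C)$ is lc at $(x,Q)$.
Therefore
\begin{equation}\label{basic}
A(E,X,F+D)\geq\sum_i\nu(H_i\times C).
\end{equation}
Lemma \ref{hyper} with $\Lambda=\PP^n$ now gives $A(E,X,F+D)\geq 0$.

Assume $e\geq 2$. Then $P$ is a branch point, $e$ divides $m$, and $s$
is a local parameter at $Q$. Thus $\nu(s)=\ord_EF$. We renumber the
coordinates so that $\nu(x_i/x_0)\geq 0$ for all $i$, and we choose
$x$ in the chart $x_0\neq 0$. Let $\zeta\in G$ act on $x_i/x_0$ by
$\zeta^{j_i}$. Then $s^{-j_i}x_i/x_0$ is a rational function on $X$,
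so that
$$
\nu(x_i/x_0)\in j_i\ord_EF+\mathbb Z.
$$
If $e$ does not divide $j_i$, it follows that $\nu(x_i/x_0)\geq 1/e$.
The coordinates $x_i$ with this property define an eigenspace
$\Lambda$ of $\mu_e$. Hence $\pi(x)\in\Lambda$, and $\nu$ is at least
$1/e$ on every hyperplane containing $\Lambda$. The desired inequality
follows from Lemma \ref{hyper}, \eqref{basic}, and \eqref{codim}.
\end{proof}

\section{Proofs}\label{sec3}

We now deduce the results of Section \ref{sec1}. We need the
birational superrigidity of smooth double spaces of index one, which
is due to Iskovskikh \cite{isk} for $n=3$ and to Pukhlikov
\cite{puk88} for $n\geq 4$. We use it in the following form
(cf.~\cite[Theorem 1.26]{cs}).

\begin{thm}[Iskovskikh, Pukhlikov]\label{IP}
Let $V\to\PP^n$ be a double cover branched along a smooth hypersurface
of degree $2n$, where $n\geq 3$. If $\mathcal M\subset|-aK_V|$ with
$a>0$ is a linear system without fixed components, then
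$(V,\frac1a\mathcal M)$ is canonical.
\end{thm}

\begin{proof}[Proof of {\em Theorem \ref{B}}]
We take $X$ as in \ref{constr}. It remains to prove (b). Let
$g:Y\to S$ be a terminal Mori fiber space and let
$\varphi:X\dashrightarrow Y$ be birational. Let $\alpha:W\to X$ and
$\beta:W\to Y$ be a common resolution.

\setcounter{step}{0}
\begin{step}
Choose an ample divisor $L_S$ on $S$ and an integer $l>0$ such that
$l(-K_Y+g^*L_S)$ is very ample. If $S$ is a point, we put $L_S=0$. Let
$lM_Y$ be a general member of this linear system. We put
$M_W=\beta^*M_Y$ and $M=\alpha_*M_W$. Then $M$ is big, its support is
irreducible, and $M_W$ is its strict transform. We can write
$$
M\equiv-\mu K_X+f^*L,
$$
where $\mu>0$ is rational and $L$ is a $\QQ$-divisor on $B$. In
particular, $M$ has no vertical components. By intersecting
$\theta^*M$ with a general curve $\{x\}\times C$, we obtain
$m\deg L\geq\mu\deg K_C\geq 0$. Thus $L$ is nef.
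\end{step}

\begin{step}
We claim that the $\alpha$-exceptional divisor
$$
R=K_W+\frac1\mu M_W-\alpha^*\Big(K_X+\frac1\mu M\Big)
$$
is effective. Put $D=\frac1\mu M$. We have to show that
$A(E,X,D)\geq 1$ for every $\alpha$-exceptional divisor $E$. If $E$
dominates $B$, this follows from Theorem \ref{IP} by restricting to a
general fiber of $f$. Otherwise $E$ is a divisor over some $P\in B$.
In the notation of Theorem \ref{key}, we have
$$
A(E,X,D)=A(E,X,F+D)+\ord_EF.
$$
If $e=1$, then $\ord_EF\geq 1$ and we are done. If $e\geq 2$, then
$$
A(E,X,D)\geq\frac{2(e-1)-1}{e}+\frac1e=2-\frac2e\geq 1.
$$
\end{step}

\begin{step}
The rest is the Noether--Fano argument
(cf.~\cite[Theorem 4.2]{corti95}). Put $R'=K_W-\beta^*K_Y$. Since $Y$
is terminal, $R'$ is effective and contains every $\beta$-exceptional
divisor. The divisors
$$
K_W+\frac1\mu M_W\equiv\frac1\mu\alpha^*f^*L+R,\qquad
K_W+M_W\equiv\beta^*g^*L_S+R'
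$$
are both pseudo-effective. We push the first one forward to $Y$ and
restrict it to a general fiber of $g$. This gives $\mu\leq 1$. In the
same way, the second one gives $\mu\geq 1$ on a general fiber of $f$.
Hence $\mu=1$ and
$$
R'-R\equiv\alpha^*f^*L-\beta^*g^*L_S.
$$
The negativity lemma \cite[Lemma 3.39]{km} gives $R'\geq R$ when
applied to $\alpha$, and $R\geq R'$ when applied to $\beta$. Therefore
$R=R'$.

It follows that $\varphi$ contracts no divisors. So $\rho(Y)-\rho(X)$
is the number of divisors contracted by $\varphi^{-1}$. In particular,
$\rho(Y)\geq 2$ and $S$ is not a point. Since
$\alpha^*f^*L\equiv\beta^*g^*L_S$, we have $\deg L>0$, and the
contractions $f\circ\alpha$ and $g\circ\beta$ contract the same
curves. Thus $S\simeq B$ and $\rho(Y)=2$. So $\varphi$ is an
isomorphism in codimension one over $B$. Since $-K_X$ and $-K_Y$ are
ample over $B$, it is an isomorphism.\qedhere
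\end{step}
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{A}}]
Let $X_\eta$ be the generic fiber of $X$ in Theorem \ref{B} for $m=2$.
We may replace $Y$ by a small $\QQ$-factorialization
\cite[Corollary 1.4.3]{bchm}. The general fiber of $Y\to\PP^1$ is
uniruled, so $K_Y$ is not pseudo-effective over $\PP^1$. By
\cite[Corollary 1.3.3]{bchm}, a $K_Y$-minimal model program over
$\PP^1$ ends with a terminal Mori fiber space. By Theorem \ref{B}, its
total space is $X$. Hence $X\dashrightarrow Y$ contracts no divisors.
The strict transform of each double fiber of $X$ is therefore a
component of multiplicity two of a fiber of $Y$.
\end{proof}

\begin{say}[Crepant transforms]\label{crepant}
Let $X\to B$ be a $\QQ$-factorial model whose reduced fiber $F$ over
$P$ is irreducible. Let $(Y,\Delta)$ be an lc pair, projective over
$B$ and birational to $X$ over $B$, with $K_Y+\Delta\sim_{\QQ,B}0$. We
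pull $K_Y+\Delta$ back to a common resolution and push it forward to
$X$. This gives $K_X+\Delta_X\sim_{\QQ,B}0$, and $(X,\Delta_X)$ has
the same log discrepancies as $(Y,\Delta)$. Near $F$, we can write
$\Delta_X=D+cF$, where $D$ is horizontal. We have $c\leq 1$, and $c<1$
if $(Y,\Delta)$ is klt.

Let $E$ be a component of the fiber of $Y$ over $P$. Then
$$
1\geq A(E,Y,\Delta)=A(E,X,F+D)+(1-c)\ord_EF.
$$
Therefore
\begin{equation}\label{upper}
A(E,X,F+D)\leq 1,
\end{equation}
and the inequality is strict if $(Y,\Delta)$ is klt. If $X$ and $Y$
have the same generic fiber, then $D$ is effective.
\end{say}

\begin{proof}[Proof of {\em Theorem \ref{C}}]
We take $X$ as in \ref{constr} and use the notation of \ref{crepant}.

\setcounter{step}{0}
\begin{step}
We show that $\Delta_X$ is effective. By a dlt blow-up (due to Hacon;
see \cite[Theorem 4.1]{fujino}), there is a projective birational
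morphism $Y_1\to Y$ such that the crepant pullback $(Y_1,\Delta_1)$ is
a $\QQ$-factorial dlt pair. In particular, $Y_1$ is klt. By
\cite[Corollary 1.4.3]{bchm}, there is a $\QQ$-factorial terminal
variety $Y_2\to Y_1$ which extracts only divisors of non-positive
discrepancy. The crepant pullback $\Delta_2$ on $Y_2$ is effective. As
in the proof of Theorem \ref{A}, a $K_{Y_2}$-minimal model program
over $B$ ends with $X$. Hence $\Delta_X$ is the pushforward of
$\Delta_2$, and it is effective.
\end{step}

\begin{step}
Suppose that $g^*P$ has a component $E$ whose multiplicity is not
divisible by $m$. Then $e\geq 2$ in Theorem \ref{key}, and
\begin{equation}\label{lower}
A(E,X,F+D)\geq q-\frac{q+1}{e}\geq\frac{q-1}{2}.
\end{equation}
This contradicts \eqref{upper} if $q\geq 4$. It contradicts the strict
form of \eqref{upper} if $q\geq 3$. We obtain (a) and (b).
\end{step}

\begin{step}
We prove the converse. Let $j\geq 1$. Let $D$ now be the image in $X$
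of the reduced invariant divisor $\{x_0=0\}\times C$. Then
$K_X+F+D\sim_{\QQ,B}0$, and $(X,F+D)$ is lc near $F$ by Theorem
\ref{key}. By \eqref{codim}, $G$ acts freely on $V$ in codimension
one. So $(X,F+D)$ has simple normal crossings at a generic point of
$F\cap D$. The weighted blow-up there with weights $j$ on $F$ and $1$
on $D$ gives a divisor $E$ with
$$
m(E)=jm\quad\text{and}\quad A(E,X,F+D)=0.
$$
By Theorem \ref{crit}, there is a klt model over a neighborhood of $P$
with relatively ample anticanonical divisor and special fiber $jmE$.
After shrinking the neighborhood, we glue this model to
$X\setminus F$. We obtain a klt variety $Y\to\PP^1$ with irreducible
fibers on which $-K_Y$ is relatively ample. The class group of the
generic fiber has rank one. So every Weil divisor on $Y$ is
$\QQ$-linearly equivalent over $\PP^1$ to a multiple of $K_Y$.
Therefore $Y\to\PP^1$ is a klt Mori fiber space.\qedhere
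\end{step}
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{D}}]
In this proof, $V$ denotes the hypersurface
$$
z^2=y^5+x_1^{10}+x_2^{10}+x_3^{10}+x_4^{10}
$$
in $\PP(1,1,1,1,2,5)$. It is quasi-smooth and avoids the two singular
points of the ambient space. So it is smooth, and
$-K_V\sim H=\mathcal O_V(1)$. Put $(c_1,\dots,c_4)=(1,3,7,9)$. Let
$\mu_{10}$ act on $V\times\mathbb A^1$ by $x_i\mapsto\zeta^{c_i}x_i$
and $s\mapsto\zeta s$, with $y$ and $z$ fixed. The action on $V$ is
faithful. We put $X=(V\times\mathbb A^1)/\mu_{10}$. The substitution
$t=s^{10}$, $x_i=s^{c_i}u_i$ shows that $X$ is a model of $X_\eta$.

Suppose that the special fiber of $Y$ has a component $E$ with $m(E)$
prime to $10$. Let $D\geq 0$ be as in \ref{crepant}. We define $\nu$
and $D_0\equiv H$ as in the proof of Theorem \ref{key}. The derivation
of \eqref{basic} applies without change.

We divide the equation of $X_\eta$ by $u_1^{10}$ and compare the
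orders of its six terms along $E$. The term $z^2$ has even order, and
the order of $y^5$ is divisible by five. The orders of the other four
terms are congruent to $c_im(E)$, which run through the four units
modulo $10$. The smallest of the six orders occurs at least twice.
Hence it is attained by $z^2$ and $y^5$, and by no other term.

Put $v=y^5/z^2$ and $\xi_i=x_iy^2/z$. We have just seen that
$\nu(v)=0$ and $\nu(\xi_i)>0$. On the chart $yz\neq 0$, the equation
of $V$ is $v^4=v^5+\sum\xi_i^{10}$. So the center of $\nu$ on $V$ is
the point $o$ given by $v=1$ and $\xi_i=0$. The $\xi_i$ are local
coordinates at $o$. Since $\nu(\xi_i)\in c_im(E)/10+\mathbb Z$, we can
renumber them so that
$$
\nu(\xi_1)\geq\frac1{10},\quad\nu(\xi_2)\geq\frac3{10},\quad
\nu(\xi_3)\geq\frac7{10},\quad\nu(\xi_4)\geq\frac9{10}.
$$
Let $H_i=\{x_i=\lambda_ix_4\}$ for $i=1,2,3$, where the $\lambda_i$
are general. These divisors meet transversally at $o$. Their
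intersection $T$ is an irreducible curve
$z^2=y^5+\lambda x_4^{10}$ in $\PP(1,2,5)$, and $H\cdot T=1$. Such
curves sweep out a dense subset of $V$, so $T\not\subset\Supp D_0$.
Since $D_0\cdot T=1$, the pair $(T,D_0|_T)$ is lc at $o$. By inversion
of adjunction, so is $(V,D_0+H_1+H_2+H_3)$. Now \eqref{basic} gives
$$
A(E,X,F+D)\geq\frac1{10}+\frac3{10}+\frac7{10}>1.
$$
This contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of {\em Corollary \ref{E}}]
Let $Y\to B$ be a klt model of a Fano variety with $-K_Y$ nef over
$B$. Then $-K_Y$ is also big over $B$, and it is semi-ample over $B$
by the base point free theorem. So there is a klt pair $(Y,\Delta)$
with $K_Y+\Delta\sim_{\QQ,B}0$. For $n=4$, we apply Theorem \ref{D}.
For $n\geq 5$, we take $X$ as in \ref{constr} with $m=2$ and $t_1=0$.
Then $q\geq 3$. A component of odd multiplicity would satisfy both
\eqref{lower} and the strict form of \eqref{upper}, which is
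impossible.
\end{proof}

\section{Klt Fano models}\label{sec4}

In this section, we show that the obstruction used above is the only
one for klt Fano models. The result is an analogue, without base
change, of the description of weakly special test configurations by lc
places of complements in \cite{blx}. Its proof does not depend on the
preceding sections.

Let $P$ be a point of a smooth curve $B$, with local parameter $t$,
and let $X_\eta$ be a klt Fano variety over $\mathbb C(B)$.

\begin{defn}[Complements and log discrepancies]
A {\em complement} of $X_\eta$ is an effective $\QQ$-divisor
$D\sim_\QQ-K_{X_\eta}$ such that $(X_\eta,D)$ is lc. For a complement
$D$, choose a rational $l$-canonical form $\omega$ on a model whose
divisor restricts to $-lD$ on the generic fiber. On any normal variety
$W$ birational to the model, we put
$\Delta_W=-\frac1l\operatorname{div}_W(\omega)$. Then
$K_W+\Delta_W\sim_\QQ0$, and the log discrepancies of $(W,\Delta_W)$
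are
$$
A_\omega(E)=1+\frac1l\ord_E(\omega).
$$
Let $c(\omega)$ be the minimum of $A_\omega(E)/m(E)$ over all divisors
$E$ over $P$. It is attained on a log resolution, since $(X_\eta,D)$
is lc. We put
$$
A_D(E)=A_\omega(E)-c(\omega)m(E)\geq 0.
$$
This does not depend on $\omega$, because suitable powers of two
choices differ by a rational function on $B$.
\end{defn}

Up to normalization, $A_D(E)/m(E)$ is the weight function of
Musta\c{t}\u{a} and Nicaise \cite{mn}. In Step 3 of the proof of
Theorem \ref{C}, we have $A_D(E)=A(E,X,F+D)$.

\begin{thm}[Special fibers of klt Fano models]\label{crit}
Let $E$ be a divisor over $P$. The following conditions are
equivalent, where $B$ may be shrunk around $P$.
\begin{itemize}
\item[(a)] There is a klt model $g:Y\to B$ of $X_\eta$ such that
$-K_Y$ is $g$-ample and $g^*P=m(E)E$.
\item[(b)] There are a model $Y\to B$ of $X_\eta$ on which $E$ is a
divisor and a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_{\QQ,B}0$.
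\item[(c)] There is a complement $D$ of $X_\eta$ with $A_D(E)<1$.
\end{itemize}
\end{thm}

We will use the following theorem of Fujino
\cite[Theorem 1.3]{fujino}. Let $(W,\Theta)$ be a quasi-projective
$\QQ$-factorial dlt pair with a proper surjective morphism to $B$ with
connected fibers. If $K_W+\Theta$ is $\QQ$-linearly trivial on a
general fiber, then some $(K_W+\Theta)$-minimal model program over $B$
ends with a pair whose log canonical divisor is $\QQ$-linearly trivial
over $B$.

\begin{proof}
Assume (a). Then a general $\Delta\sim_{\QQ,B}-K_Y$ gives (b). Assume
(b). After shrinking $B$, we have
$\Delta=-\frac1l\operatorname{div}_Y(\omega)$ for some $\omega$. Since
$(Y,\Delta)$ is klt, $c(\omega)>0$. Since $\Delta$ is effective,
$A_\omega(E)\leq 1$. So (c) holds for $D=\Delta|_{X_\eta}$. We now
assume (c) and prove (a).

\setcounter{step}{0}
\begin{step}
The function $D\mapsto A_D(E)$ is convex, and $X_\eta$ has a klt
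complement. By moving $D$ slightly toward it, we may assume that
$(X_\eta,D)$ is klt. We replace $\omega$ by $t^a\omega^b$ for suitable
integers $a$ and $b>0$, so that $A_\omega(E)=1$. Then
$$
c(\omega)=\frac{1-A_D(E)}{m(E)}>0.
$$

Let $Z$ be any model of $X_\eta$. Let $W\to Z$ be a projective log
resolution of $\Delta_Z$ and the fiber over $P$, on which $E$ is a
divisor. We shrink $B$ so that every vertical component of $\Delta_W$
lies over $P$. Then all coefficients of $\Delta_W$ are less than one,
and the coefficient of $E$ is zero. Let $\Sigma$ be the sum of the
horizontal exceptional divisors of $W\to Z$ and of the components of
the fiber over $P$ other than $E$. It contains the support of the
negative part of $\Delta_W$. Let $\Delta_W^+$ be the positive part.
For a small rational number $\varepsilon>0$, we put
$$
\Theta=\Delta_W^++\varepsilon\Sigma,\qquad R=\Theta-\Delta_W.
$$
Then $(W,\Theta)$ is klt, $K_W+\Theta\sim_\QQ R\geq 0$, and
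$\Supp R=\Sigma$.
\end{step}

\begin{step}
We run a $(K_W+\Theta)$-minimal model program with ample scaling over
$Z$. It terminates by \cite[Corollary 1.4.2]{bchm}. By the negativity
lemma on the generic fiber, it contracts all the horizontal components
of $R$. So Fujino's theorem applies to its output. We continue over
$B$ and reach a $\QQ$-factorial klt pair $(W',\Theta')$ with
$$
K_{W'}+\Theta'\sim_\QQ R'\sim_{\QQ,B}0,
$$
where $R'$ is the pushforward of $R$.

Every extremal ray contracted in this process is negative on the
pushforward of $R$. Hence only components of $\Sigma$ are contracted,
and $E$ is a divisor on $W'$. The divisor $R'$ is supported over $P$
and is $\QQ$-linearly trivial over $B$. So it is a multiple of the
fiber. Since it does not contain $E$, it is zero. Therefore the fiber
of $W'$ over $P$ is $m(E)E$, the generic fiber of $W'$ is isomorphic
to $X_\eta$ in codimension one, and $\Theta'\sim_\QQ-K_{W'}$ is big
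over $B$.
\end{step}

\begin{step}
For a small rational number $\delta>0$, the pair
$(W',(1+\delta)\Theta')$ is klt and
$$
K_{W'}+(1+\delta)\Theta'\sim_\QQ-\delta K_{W'}
$$
is big over $B$. By \cite[Theorem 1.2]{bchm}, this pair has a log
canonical model $Y$ over $B$. Then $-K_Y$ is ample over $B$ and $Y$ is
klt. The generic fiber of $Y$ is the Proj of the anticanonical ring of
$X_\eta$, that is, $X_\eta$ itself. Since $W'\dashrightarrow Y$
extracts no divisors, the fiber of $Y$ over $P$ is $m(E)E$.\qedhere
\end{step}
\end{proof}

\begin{rem}\label{threefold}
Let $m=2$ and $n=3$ in \ref{constr}, with $G$ changing the signs of
$x_0$ and $x_1$. Over a branch point, $X$ has singularities of
transversal type $\frac12(1,1,1)$ along the curve $x_0=x_1=s=0$. Let
$E$ be the exceptional divisor of its blow-up, and let $D$ be given by
$x_0=0$. Then $m(E)=1$ and $A_D(E)=\frac32-\frac12-\frac12=\frac12$.
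By Theorem \ref{crit}, there is a klt Fano model whose special fiber
is the reduced divisor $E$. By Theorem \ref{B}, it is not terminal.
Thus the hypothesis $n+1\geq 3m$ of Theorem \ref{C} cannot be replaced
by $n+1\geq 2m$.
\end{rem}

\end{document}
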